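\documentclass{amsart}
\usepackage{amssymb}

\title[HKT structures on nilpotent Lie groups]
{A short proof that invariant HKT structures on nilpotent Lie groups are abelian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]

\newcommand{\cg}{\mathfrak g}
\newcommand{\ch}{\mathfrak h}
\newcommand{\cz}{\mathfrak z}
\newcommand{\C}{\mathbb C}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{abstract}
Dotti and Fino proved that an invariant HKT structure on a 2-step nilpotent
Lie group has an abelian hypercomplex structure. We obtain their theorem in a
few lines, by applying twice the fact that a closed 2-form on a Lie algebra
pairs the center trivially with the commutator ideal. A trace computation then
removes the restriction on the step. This gives a proof of the later theorem
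of Barberis, Dotti and Verbitsky which needs neither Hodge theory nor a
lattice.
\end{abstract}

\maketitle

\section{Introduction}

Hyperk\"ahler geometry with torsion was introduced by Howe and Papadopoulos
\cite{HP} in connection with supersymmetric sigma models. It is defined in
terms of the Bismut connection \cite{Bi,Ga} of a hermitian manifold $(M,J,g)$,
the only connection with totally skew-symmetric torsion for which $g$ and $J$
are parallel. Up to a conventional sign, its torsion 3-form is
$dF(J\cdot,J\cdot,J\cdot)$, where $F=g(J\cdot,\cdot)$. A hyperhermitian
manifold $(M,\{J_i\}_{i=1,2,3},g)$ is called HKT when its three Bismut
connections coincide, that is, when the three torsion forms are equal.

Lie groups supply many examples. If a left invariant hypercomplex structure is
abelian, meaning that $[J_iX,J_iY]=[X,Y]$ on the Lie algebra, then every
compatible invariant metric is HKT. The main result of Dotti and Fino
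\cite[Theorem 3.1]{DF} is the converse for 2-step nilpotent groups. They first
show, by means of a theorem of Salamon \cite{Sa}, that the quaternionic span
of the commutator ideal is a proper subspace. They then prove that this span
is central, examining separately its brackets with itself and with its
orthogonal complement. Barberis, Dotti and Verbitsky \cite[Theorem 4.6]{BDV}
extended the result to nilmanifolds of any step. Their proof follows the
K\"ahler case \cite{BG} and rests on a hard Lefschetz theorem, obtained from
the triviality of the canonical bundle and the Hodge theory of \cite{V}. One
can also combine the formality results of \cite{GT} and
\cite[Theorem 5.8]{SV}, which again involves Hodge theory.

The purpose of this note is to give a direct proof of the theorem of Dotti and
Fino (see Theorem \ref{teo:two}). We work in the Lie algebra $\ch$ of vectors
of type $(1,0)$ for $J_1$. By \cite{GP}, the HKT condition provides a closed
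2-form on $\ch$; we check this in Section 2. It follows that no nonzero
$U\in[\ch,\ch]$ has $J_2\overline U$ central in $\ch$ (see Lemma
\ref{lem:key}). This is the quaternionic form of an observation used by
Enrietti, Fino and Vezzoni \cite[Theorem 1.1]{EFV} to exclude taming
symplectic forms. Our contribution is to notice that two successive
applications of it, linked by one use of the integrability of $J_2$, prove the
whole theorem.

In Section 4, which is not needed for the 2-step case, we treat nilpotent
groups of arbitrary step by the same lemma and a trace computation (see
Theorem \ref{teo:all}). All proofs start from the definitions in Section 2 and
use none of the results just quoted.

\section{HKT structures on Lie algebras}

An invariant hyperhermitian structure on a Lie group amounts to the following
data on its Lie algebra $\cg$: an inner product $g$, and orthogonal
endomorphisms $J_1,J_2,J_3$ with $J_i^2=-I$ and $J_1J_2=-J_2J_1=J_3$ which are
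integrable, that is,
\begin{equation}\label{eq:int}
J_i[X,Y]=[J_iX,Y]+[X,J_iY]+J_i[J_iX,J_iY].
\end{equation}
On invariant vector fields, $-dF_i(J_iX,J_iY,J_iZ)$ equals
\[
\Phi_i(X,Y,Z)=g([J_iX,J_iY],Z)+g([J_iY,J_iZ],X)+g([J_iZ,J_iX],Y).
\]
So the structure is HKT precisely when $\Phi_1=\Phi_2=\Phi_3$, which is the
definition adopted in \cite{DF}. All these conditions are preserved by cyclic
permutations of $J_1,J_2,J_3$.

Extend the bracket, $g$ and the $J_i$ complex linearly in each argument to
$\cg_\C=\cg\otimes\C$, and let
\[
\ch=\{X-\sqrt{-1}\,J_1X : X\in\cg\}.
\]
The eigenspaces of $J_1$ are $\ch$ and $\overline\ch$. They are subalgebras by
\eqref{eq:int}, and $g$ vanishes on each of them because $J_1$ is orthogonal.
For $X,Y\in\cg$, the real part of $[X-\sqrt{-1}J_1X,\,Y-\sqrt{-1}J_1Y]$ is
$[X,Y]-[J_1X,J_1Y]$. Hence $J_1$ is abelian if $[\ch,\ch]=0$.

From now on we write $J=J_2$. Since $J$ anticommutes with $J_1$, it exchanges
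$\ch$ and $\overline\ch$. For $X,Y\in\ch$ put
\[
\sigma X=J\overline X\in\ch,\qquad \Omega(X,Y)=g(JX,Y).
\]
The form $\Omega$ is skew-symmetric, and
\begin{equation}\label{eq:pos}
\langle X,Y\rangle:=\Omega(X,\sigma Y)=g(X,\overline Y)
\end{equation}
is a positive definite hermitian product on $\ch$. We need the following half
of the characterization of HKT metrics due to Grantcharov and Poon \cite{GP}.

\begin{prop}
If the structure is HKT, then for all $X,Y,Z\in\ch$
\begin{equation}\label{eq:closed}
\Omega(X,[Y,Z])+\Omega(Y,[Z,X])+\Omega(Z,[X,Y])=0.
\end{equation}
\end{prop}

\begin{proof}
The left hand side is $\Phi_2(JX,JY,JZ)=\Phi_1(JX,JY,JZ)$. But $\Phi_1$
vanishes on $\overline\ch$, since this is a $J_1$-invariant subalgebra on
which $g$ is zero.
\end{proof}

\section{HKT structures on 2-step nilpotent Lie groups}

Let $\cg$ be a Lie algebra with an HKT structure, and denote by $\cz(\ch)$ the
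center of $\ch$. The theorem depends on one lemma.

\begin{lemm}\label{lem:key}
If $U\in[\ch,\ch]$ and $\sigma U\in\cz(\ch)$, then $U=0$.
\end{lemm}

\begin{proof}
Taking $Z\in\cz(\ch)$ in \eqref{eq:closed} gives
\begin{equation}\label{eq:orth}
\Omega([\ch,\ch],\cz(\ch))=0.
\end{equation}
In particular $\|U\|^2=\Omega(U,\sigma U)=0$.
\end{proof}

\begin{teo}[Dotti--Fino]\label{teo:two}
If $(\{J_i\}_{i=1,2,3},g)$ is an invariant HKT structure on a 2-step nilpotent
Lie group, then $J_1$, $J_2$ and $J_3$ are abelian.
\end{teo}

\begin{proof}
By hypothesis, every bracket is central in $\cg_\C$. Let $Z\in[\ch,\ch]$ and
$X\in\ch$, and put $U=[\sigma Z,X]\in[\ch,\ch]$. Since $Z$ is central,
\eqref{eq:int} applied to the pair $Z,\overline X$ gives
\[
\sigma U=J[JZ,\overline X]=[JZ,J\overline X].
\]
Thus $\sigma U$ is a bracket, hence central, and $U=0$ by Lemma \ref{lem:key}.
As $X$ was arbitrary, $\sigma Z\in\cz(\ch)$, and Lemma \ref{lem:key} now gives
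$Z=0$. Therefore $[\ch,\ch]=0$ and $J_1$ is abelian. By cyclic permutation, so
are $J_2$ and $J_3$.
\end{proof}

\noindent{\bf Remark 1.} The identity $J[JZ,Y]=[JZ,JY]$ for central $Z$ also
appears in \cite{DF}, where it serves to show that certain self-adjoint
operators are nilpotent.

\section{HKT structures on nilpotent Lie groups of arbitrary step}

In higher step a bracket need not be central, so the first application of
Lemma \ref{lem:key} has to be replaced. We will show that $\sigma$ preserves
$\cz(\ch)$ whenever $\ch$ is nilpotent. (For pluriclosed metrics, an analogous
invariance of the center is proved in \cite{EFV} by a different computation.)

Let $\cg$ again be any Lie algebra with an HKT structure. From the
definitions, $\sigma^2=-I$ and
$\Omega(\sigma X,\sigma Y)=\overline{\Omega(X,Y)}$. Fix $Z\in\cz(\ch)$ and
consider the complex linear endomorphisms of $\ch$
\[
DX=[\sigma Z,X],\qquad EX=\sigma D\sigma^{-1}X=-J[JZ,JX].
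\]
They satisfy $E\sigma=\sigma D$ and $D\sigma=\sigma E$. The next lemma is an
algebraic consequence of the relation
$\partial\partial_J+\partial_J\partial=0$ of \cite{V}; we verify it directly.

\begin{lemm}\label{lem:der}
$E$ is a derivation of $\ch$.
\end{lemm}

\begin{proof}
Let $X,Y\in\ch$. Since $[Z,X]=0$, equation \eqref{eq:int} gives
\[
EX=[JZ,X]+[Z,JX].
\]
The first summand obeys the Leibniz rule by the Jacobi identity. For the
second, apply $\ad_Z$ to \eqref{eq:int} with $i=2$. As $\ad_Z$ annihilates the
elements $X$, $Y$ and $J[JX,JY]$ of $\ch$, we get
\[
[Z,J[X,Y]]=[[Z,JX],Y]+[X,[Z,JY]].\qedhere
\]
\end{proof}

\begin{lemm}\label{lem:center}
If $\ch$ is nilpotent, then $\sigma\cz(\ch)\subset\cz(\ch)$.
\end{lemm}

\begin{proof}
We must show that $D=0$. Equation \eqref{eq:closed} for $X,Y,\sigma Z$ reads
\begin{equation}\label{eq:D}
\Omega(\sigma Z,[X,Y])=\Omega(DX,Y)+\Omega(X,DY).
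\end{equation}
By \eqref{eq:orth}, we have
$\Omega(\sigma Z,EV)=\overline{\Omega(Z,D\sigma^{-1}V)}=0$ for every
$V\in\ch$. Take $V=[X,\sigma X]$ and use in turn Lemma \ref{lem:der},
\eqref{eq:D} and \eqref{eq:pos}:
\begin{align*}
0&=\Omega(\sigma Z,[EX,\sigma X])+\Omega(\sigma Z,[X,\sigma DX])\\
 &=\Omega(DEX,\sigma X)+\Omega(EX,\sigma EX)
   +\Omega(DX,\sigma DX)+\Omega(X,\sigma EDX)\\
 &=\langle DEX,X\rangle+\|EX\|^2+\|DX\|^2+\langle X,EDX\rangle .
\end{align*}
Summing over a unitary basis $\{X_a\}$ of $\ch$ yields
\[
\sum_a\bigl(\|DX_a\|^2+\|EX_a\|^2\bigr)=-2\operatorname{Re}\tr(DE).
\]
The derivation $E$ preserves each term of the lower central series of $\ch$,
while the inner derivation $D$ maps each term into the next. Hence $DE$ is
nilpotent, its trace is zero, and $D=0$.
\end{proof}

\begin{teo}[cf.\ \cite{BDV}]\label{teo:all}
The conclusion of Theorem \ref{teo:two} holds for every nilpotent Lie group.
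\end{teo}

\begin{proof}
The subalgebra $\ch$ of $\cg_\C$ is nilpotent. If it were not abelian, the
last nonzero term of its lower central series would contain a nonzero
$Z\in[\ch,\ch]\cap\cz(\ch)$. Then $\sigma Z\in\cz(\ch)$ by Lemma
\ref{lem:center}, contradicting Lemma \ref{lem:key}. So $J_1$ is abelian, and
by cyclic permutation so are $J_2$ and $J_3$.
\end{proof}

\noindent{\bf Remark 2.} Only the nilpotency of $\ch$ was used to prove that
$J_1$ is abelian. Thus, on an arbitrary Lie algebra with an HKT structure,
$\ch$ is abelian as soon as it is nilpotent.

\bigskip

\noindent{\bf Concluding remarks}

\smallskip
\noindent
The arguments above take place in the Lie algebra, so they apply whether or
not the group has a lattice. When it has one, Fino and Grantcharov \cite{FG}
showed by averaging that if an invariant hypercomplex structure on the compact
quotient admits an HKT metric, then it admits an invariant one. Together with
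Theorem \ref{teo:all}, this recovers without Hodge theory the result of
\cite{BDV} that a nilmanifold with a non abelian invariant hypercomplex
structure carries no compatible HKT metric.

\end{document}
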